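\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cyc}{C^{\circlearrowright}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[Counting orientations by binary search]{Counting orientations of random graphs\\ with no directed $k$-cycles by binary search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Campos, Collares and Mota on the number of orientations of $G(n,p)$ with no directed cycle of length~$k$. The proof also removes a factor of $\log n$ from the exponent in their upper bound.
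\end{abstract}

\maketitle

\section{Introduction}

Given a graph $G$ and an oriented graph $\vec H$, let $D(G,\vec H)$ be the number of ways to direct the edges of $G$ without creating a copy of $\vec H$. Erd\H{o}s~\cite{Er} asked how large this number can be when $G$ has $n$ vertices. For large $n$, the answer was found by Alon and Yuster~\cite{AY} when $\vec H$ is a tournament, and by Buci\'c, Janzer and Sudakov~\cite{BJS} when $\vec H$ is a directed cycle of odd length.

This note concerns the case in which $G$ is the binomial random graph $G(n,p)$ and $\vec H$ is the directed $k$-cycle $\cyc_k$. Allen, Kohayakawa, Mota and Parente~\cite{AKMP} showed that $\log D(G(n,p),\cyc_k)$ becomes $o(pn^2)$ once $p$ passes $n^{-1+1/(k-1)}$. Above this threshold, Collares, Kohayakawa, Morris and Mota~\cite{CKMM} proved\footnote{Logarithms are natural, and a tilde hides factors polylogarithmic in $n$.} an upper bound of $\widetilde O(n/p)$ and a lower bound of $\widetilde\Omega(n/p^{1/(k-2)})$. Their conjecture that the lower bound gives the correct order was settled by Campos, Collares and Mota.

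\begin{theorem}[{\cite[Theorem~1.2]{CCM}}]\label{thm:CCM}
If $k\geq3$ is fixed and $p\gg n^{-1+1/(k-1)}$, then with high probability $\log D(G(n,p),\cyc_k)=\widetilde\Theta\big(n/p^{1/(k-2)}\big)$.
\end{theorem}

We give a simpler proof of this theorem, in the following sharper form.

\begin{theorem}\label{thm:cycles}
If $k\geq3$ is fixed and $p\gg n^{-1+1/(k-1)}$, then with high probability
\[
\frac{n}{50\,p^{1/(k-2)}}\;\leq\;\log D\big(G(n,p),\cyc_k\big)\;\leq\;\frac{800(k-2)\,n\log n}{p^{1/(k-2)}}.
\]
\end{theorem}

The upper bound in~\cite{CCM} has $(\log n)^2$ in place of $\log n$, and it allows $k$ to grow with~$n$. Theorem~\ref{thm:main} below covers that range as well.

We keep two ideas from the earlier proofs. As in~\cite{CKMM}, we add one vertex at a time. As in~\cite{CCM}, we bound the \emph{expected} number of extensions of an orientation by looking at its directed paths of length $k-2$. The new point is that \emph{every} orientation of $G(n,p)$ has enough of these paths inside \emph{every} large set of vertices. This removes the case analysis and the encoding algorithm of~\cite{CCM}, and a one-line recursion takes the place of the container lemma. No result from earlier papers is used in the proof.

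\section{Outline of the proof of Theorem~\ref{thm:cycles}}

Write $\ell=k-2$. Suppose that a graph $H$ has been oriented and that a new vertex $v$ is joined to a random set $N\subset V(H)$. To avoid $\cyc_{\ell+2}$, we must split $N$ into out-neighbours and in-neighbours of $v$ so that no directed path of length $\ell$ leads from the first part to the second. The task is to show that there are few such splittings.

\subsection{The proof in~\cite{CCM}}
There, an orientation is called $r$-locally dense if, roughly speaking, directed paths of length $r$ join many pairs between any two sets of size about $(\log n)/p$. The $\ell$-locally dense orientations are counted with graph containers. The remaining ones are classified by the first $r$ at which the condition fails. They are then encoded by a separate algorithm, which treats a whole batch of new vertices relative to sets witnessing the failure.

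\subsection{Sketch of the new proof}
We ignore factors depending on $\ell$, and consider only sets $U$ of size at least $p^{-1-1/\ell}\log n$. Smaller sets need no attention, since $N$ is expected to meet such a set in at most $p^{-1/\ell}\log n$ vertices, and we can afford to orient that many edges arbitrarily.

Say that $U$ has exactly this size. Deleting vertices of small in-degree or out-degree $\ell$ times leaves a vertex $u$ from which we can take $\ell$ steps, forwards or backwards, with about $p^{-1/\ell}\log n$ choices at each step. Sets of size $O((\log n)/p)$ span only $O(\log n)$ edges per vertex, so each step after the first multiplies the number of vertices reached by about $p^{-1/\ell}$. Hence about $(\log n)/p=p^{1/\ell}|U|$ vertices of $U$ can be reached from $u$ in exactly $\ell$ steps, and as many can reach $u$. We call such a vertex \emph{central}.

Now run a binary search. Let $U$ be the set of vertices still in doubt, and let $u$ be central in~$U$. If $u\notin N$, discard $u$ at no cost. If $u\in N$, then either direction of the edge $uv$ settles a proportion $p^{1/\ell}$ of $U$. So $U$ becomes small after $O(p^{-1/\ell}\log n)$ binary choices.

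Each of these steps has a classical model. The repeated deletion is a robust form of the argument behind the Gallai--Roy theorem~\cite{Ga,Ro}, and deducing expansion from local sparseness is standard (see, e.g.,~\cite{Kr}). The search is a two-sided version of the algorithm of Kleitman and Winston~\cite{KW}. It also resembles the search for an ideal of a poset studied by Linial and Saks~\cite{LS}, from whom we borrow the word ``central''.

\section{The main result}\label{sec:main}

The upper bound in Theorem~\ref{thm:cycles} is a special case of the next theorem.

\begin{theorem}\label{thm:main}
Let $\ell=\ell(n)\in\mathbb N$ and $p=p(n)\in(0,1]$ satisfy $2^\ell p\leq\log n$. Then with high probability
\[
\log D\big(G(n,p),\cyc_{\ell+2}\big)\leq\frac{800\,\ell n\log n}{p^{1/\ell}}.
\]
\end{theorem}

If $\ell$ is fixed and $n$ is large, the hypothesis holds for every $p$. It also holds whenever $p\leq(2^8\ell)^{-\ell}$, so Theorem~\ref{thm:main} implies the bound $13\ell n(\log n)^2/p^{1/\ell}$ obtained under that condition in~\cite[Theorem~3.1]{CCM}.

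Until the end of Section~\ref{sec:extend} we assume that $n$ is large, and we set
\[
q=\min\{p^{1/\ell},1/2\}\qquad\text{and}\qquad\beta=\frac{q}{200\ell}.
\]
The hypothesis of Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:q}
p/\log n\leq q^\ell\leq p.
\end{equation}
We write $e(S)$ for the number of edges inside a vertex set $S$.

\begin{definition}
A graph $H$ with $V(H)\subset[n]$ is \emph{typical} if every non-empty $S\subset V(H)$ satisfies
\begin{equation}\label{eq:typical}
\frac{p|S|}{4}-2\log n\;\leq\;\frac{e(S)}{|S|}\;\leq\;p|S|+2\log n.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:typical}
With high probability $G(n,p)$ is typical.
\end{lemma}

\begin{proof}
Let $|S|=s$. The binomial variable $X=e(S)$ satisfies $\Ex[e^{tX}]\leq\exp\big((e^t-1)p\binom s2\big)$ for all real $t$, so $\Ex[e^X]\leq e^{ps^2}$ and $\Ex[e^{-X}]\leq e^{-ps^2/4+s/4}$. By Markov's inequality, each side of~\eqref{eq:typical} fails with probability at most $e^{s/4}n^{-2s}$. Summing over $S$ gives at most $2\sum_{s\geq1}(e^{1/4}/n)^s=o(1)$.
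\end{proof}

The following lemma is proved in Sections~\ref{sec:central} and~\ref{sec:extend}.

\begin{lemma}\label{lem:key}
Let $\vec H$ be an orientation of a typical graph $H$, and let $v\in[n]\setminus V(H)$. Form $G$ from $H$ by joining $v$ to each vertex independently with probability $p$. Then the expected number of $\cyc_{\ell+2}$-free orientations of $G$ that extend $\vec H$ is at most $n^{2/\beta}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_j$ be the subgraph of $G(n,p)$ induced by $[j]$. Put $Y_j=D(G_j,\cyc_{\ell+2})$ if $G_j$ is typical, and $Y_j=0$ otherwise. Being typical and being $\cyc_{\ell+2}$-free both pass to induced subgraphs, and the edges between $j+1$ and $[j]$ are independent of $G_j$. Applying Lemma~\ref{lem:key} to each orientation counted by $Y_j$ therefore gives
\[
\Ex[Y_{j+1}\mid G_j]\leq n^{2/\beta}\,Y_j.
\]
As $Y_1\leq1$, we get $\Ex[Y_n]\leq n^{2(n-1)/\beta}$. By Markov's inequality and Lemma~\ref{lem:typical}, with high probability $D(G(n,p),\cyc_{\ell+2})=Y_n\leq n^{2n/\beta}$. Finally, $2/\beta\leq800\ell/p^{1/\ell}$, because $q\geq p^{1/\ell}/2$.
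\end{proof}

\section{Finding a central vertex}\label{sec:central}

Fix an orientation $\vec H$ of a typical graph $H$. An \emph{$\ell$-path} is a directed path in $\vec H$ with exactly $\ell$ edges (and $\ell+1$ distinct vertices).

\begin{prop}\label{prop:central}
If $U\subset V(H)$ and $\beta p|U|\geq\log n$, then there are a vertex $u\in U$ and sets $P^+,P^-\subset U\setminus\{u\}$, each of size at least $\beta|U|$, such that there is an $\ell$-path from $u$ to every vertex of $P^+$ and an $\ell$-path to $u$ from every vertex of $P^-$.
\end{prop}

\begin{proof}
Put
\[
x=\beta|U|\qquad\text{and}\qquad d=\frac{p|U|}{10\ell}=\frac{20px}{q},
\]
so that $px\geq\log n$ and $d\geq40\log n$.

We first choose $u$. Let $U_\ell=U$ and, for $i=\ell,\dots,1$, let $U_{i-1}$ be the set of vertices of $U_i$ with at least $d$ out-neighbours and at least $d$ in-neighbours in $U_i$. Let $X$ be the set of vertices of $U_i$ with fewer than $d$ out-neighbours in $U_i$. If $X$ is non-empty, then $e(X)<d|X|$, and the lower bound in~\eqref{eq:typical} gives $p|X|/4<d+2\log n\leq5d/4$. Thus $|X|<5d/p=|U|/(2\ell)$. The same holds for in-neighbours, so $|U_i\setminus U_{i-1}|<|U|/\ell$ for each $i$. Hence $U_0$ is non-empty, and we pick $u\in U_0$.

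For $0\leq i\leq\ell$ let $x_i=q^{\ell-i}x$. By~\eqref{eq:q} we have $x_0\geq px/\log n\geq1$ and $x_1\leq px/q\leq d$. Starting from $S_0=\{u\}$, we construct pairwise disjoint sets $S_i\subset U_i$ such that, for $1\leq i\leq\ell$, we have $|S_i|=\lceil x_i\rceil$ and every vertex of $S_i$ has an in-neighbour in $S_{i-1}$. We can choose $S_1$ because $u$ has at least $d\geq x_1$ out-neighbours in $U_1$.

Suppose that $S_0,\dots,S_i$ have been chosen, where $1\leq i<\ell$, and let $B$ be their union. Since $x_0\geq1$ and $q\leq1/2$,
\[
|B|\leq2(x_0+\dots+x_i)\leq2x_{i+1}.
\]
Let $T$ consist of $B$ and all out-neighbours of vertices of $S_i$ in $U_{i+1}$. If $|T\setminus B|\geq x_{i+1}$, then we can choose $S_{i+1}$ inside $T\setminus B$. Otherwise $|T|<3x_{i+1}\leq3x$. Every vertex of $S_i\subset U_i$ has at least $d$ out-neighbours in $T$, so
\[
\frac{e(T)}{|T|}\geq\frac{dx_i}{3x_{i+1}}=\frac{dq}{3}>5px\geq p|T|+2\log n,
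\]
contrary to~\eqref{eq:typical}. This completes the construction.

The sets $S_i$ are disjoint, so each vertex of $S_\ell$ is the end of an $\ell$-path from $u$, and we take $P^+=S_\ell$. The definition of the sets $U_i$ is unchanged if all edges are reversed, so the same construction gives $P^-$ for the same vertex $u$.
\end{proof}

\section{Extending an orientation}\label{sec:extend}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For $S\subset V(H)$, let $a(S)$ be the number of ordered partitions $S=A\cup B$, with empty parts allowed, such that no $\ell$-path starts in $A$ and ends in $B$. Call these partitions \emph{admissible}. The restriction of an admissible partition to a subset of $S$ is again admissible.

Let $N$ be the random neighbourhood of $v$. An extension of $\vec H$ is determined by the partition of $N$ into the out-neighbours $A$ and the in-neighbours $B$ of $v$. If the extension is $\cyc_{\ell+2}$-free, then this partition is admissible, since an $\ell$-path from $A$ to $B$ would form a $\cyc_{\ell+2}$ with $v$. As $|V(H)|+1\leq n$, it suffices to prove that
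\begin{equation}\label{eq:induction}
f(U):=\Ex\big[a(N\cap U)\big]\leq\big(n(|U|+1)\big)^{1/\beta}\qquad\text{for every }U\subset V(H).
\end{equation}

We use induction on $|U|$. If $\beta p|U|<\log n$, then
\[
f(U)\leq\Ex\big[2^{|N\cap U|}\big]=(1+p)^{|U|}\leq e^{p|U|}\leq n^{1/\beta}.
\]
Otherwise, take $u$, $P^+$ and $P^-$ from Proposition~\ref{prop:central}, and put $U^\pm=U\setminus(P^\pm\cup\{u\})$. Consider an admissible partition $(A,B)$ of $N\cap U$.
\begin{itemize}
\item If $u\notin N$, it is an admissible partition of $N\cap(U\setminus\{u\})$.
\item If $u\in A$, then $N\cap P^+\subset A$, so it is determined by its restriction to $N\cap U^+$.
\item If $u\in B$, then $N\cap P^-\subset B$, so it is determined by its restriction to $N\cap U^-$.
\end{itemize}
The event $u\in N$ has probability $p$ and is independent of $N\setminus\{u\}$. Therefore
\[
f(U)\leq(1-p)f(U\setminus\{u\})+pf(U^+)+pf(U^-).
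\]
Since $|U^\pm|+1\leq(1-\beta)|U|$ and $(1-\beta)^{1/\beta}\leq1/2$, the induction hypothesis gives
\[
f(U)\leq(n|U|)^{1/\beta}\big(1-p+2p(1-\beta)^{1/\beta}\big)\leq(n|U|)^{1/\beta}.
\]
This proves~\eqref{eq:induction}, and with it Lemma~\ref{lem:key} and Theorem~\ref{thm:main}.
\end{proof}

\section{Constructing many orientations}

For completeness we also prove the lower bound. The construction is that of~\cite[Section~2]{CKMM}, adapted to disjoint blocks so as to gain independence.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
The upper bound is Theorem~\ref{thm:main} with $\ell=k-2$. For the lower bound, put $b=\lfloor p^{-1-1/\ell}/2\rfloor+2$ and $t=\lfloor n/b\rfloor$. The assumption on $p$ gives $b=o(n)$, so $t\to\infty$. Split $[n]$ into $t$ intervals of size $b$, called \emph{blocks}, and one leftover interval. Call an edge of $G(n,p)$ \emph{free} if it lies in a block and belongs to no $k$-cycle inside that block.

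Orient the free edges arbitrarily, and every other edge towards its larger end. Any directed cycle then lies inside one interval. If it had length $k$, it would contain no free edge and so would be increasing all the way round, which is impossible. Hence $D(G(n,p),\cyc_k)\geq2^F$, where $F$ is the number of free edges.

Let $\mu=p\binom b2$. Given that an edge in a block is present, it fails to be free with probability at most $(b-2)^\ell p^{\ell+1}\leq1/2$. The numbers of free edges in the $t$ blocks are independent, and each has mean at least $\mu/2$. Each is at most the number of edges in its block, and so has second moment at most $\mu+\mu^2$. Moreover, $t\mu=tb\cdot p(b-1)/2\geq n/(8p^{1/\ell})$ for large $n$. By Chebyshev's inequality,
\[
\Prob(F<t\mu/4)\leq\frac{16}{t\mu}+\frac{16}{t}=o(1).
\]
Thus $F\geq n/(32p^{1/\ell})$ with high probability, and the bound follows as $(\log2)/32>1/50$.
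\end{proof}

\section{Concluding remarks}

Campos, Collares and Mota~\cite[Section~6]{CCM} conjectured that, in the setting of Theorem~\ref{thm:cycles}, with high probability
\[
\log D\big(G(n,p),\cyc_k\big)=\Theta\Big(\frac{n}{p^{1/(k-2)}}+n\log n\Big).
\]
When $p$ is constant, this follows from Theorem~\ref{thm:main} and the bound $D(G(n,p),\cyc_k)\geq p^nn!/e^{o(n)}$, which holds with high probability for $p\gg(\log n)/n$ by~\cite[Proposition~2.2]{CKMM}. For general $p$ our upper bound is within a factor $O(\log n)$ of the conjectured value. That factor enters the proof in two places: through the error term in~\eqref{eq:typical}, which fixes the size at which the search stops, and through the number of steps in the search.

\end{document}
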